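\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}{\operatorname}
\newcommand{\GK}{\operatorname{GKdim}}

\title[Products of coideals in Hopf algebras]
{Products of Coideals in Hopf Algebras:\\ Addition Theorems and Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The addition theorems of Kemperman, Olson and Hamidoune bound the size of a product of two finite subsets of a group, with an error governed by a finite subgroup. We prove such theorems for the right coideals of any weakly finite Hopf algebra, with coideal subalgebras in place of subgroups. The method also shows that every weakly finite Hopf algebra is GK-homogeneous. This removes the Goldie hypothesis from Zhao and Zhou's recent answer to a question of Brown. The question of Brown and Goodearl whether the minimal prime factors of a Noetherian Hopf algebra are Morita equivalent is answered in the negative.
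\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $V$, $W$ be non-empty finite subsets of a group $G$. Translation shows $|VW|\ge |W|$. The classical addition theorems say that $VW$ is considerably larger, unless a finite subgroup prevents it. Kemperman \cite{Ke} proved $|VW|\ge |V|+|W|-1$ for torsion-free $G$. By Olson's theorem \cite{Ol}, $|VW|\ge |W|+\frac12|V|$ if $V$ contains $1$ and generates an infinite subgroup. Hamidoune \cite{Ha} described the sets of doubling less than $2$; see also Tao \cite{Ta}.

There are linear versions for subspaces of fields \cite{HLX}, division rings \cite{EL} and associative algebras \cite{BL}. In these versions the obstruction is a finite-dimensional subalgebra.

The finite subsets of $G$ correspond to the finite-dimensional right coideals of the group algebra $kG$. It is therefore natural to study products of right coideals in a Hopf algebra $H$. The linear versions say little here, because their subalgebra need not respect the coproduct. For instance, the algebra of functions on a finite group has a subalgebra for every partition of the group, but its right coideal subalgebras correspond to subgroups.

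Even the analogue of translation has been known only in part. For $0\ne a\in H$, let $t_a$ be the rank of the tensor $\Delta(a)$. One expects
\begin{equation}\label{eq:unc}
\dim W\le t_a\dim (aW)
\end{equation}
for all finite-dimensional right coideals $W$. Koppinen \cite{Ko} obtained this when $H$ is finite-dimensional and $H$ or $H^*$ is pointed. Zhao and Zhou \cite[Proposition 3.4, Theorem 3.2]{ZZ} proved it for commutative $H$. When $H$ has injective antipode and finite left Goldie dimension $g$, they proved it with an extra factor $g$. They deduced that Noetherian Hopf algebras are \emph{GK-homogeneous}: every non-zero one-sided ideal has the same Gelfand--Kirillov dimension as $H$. This answered the homogeneity part of a question of Brown.

For two non-zero coideals, the general bound in \cite[Lemma 2.3]{ZZ} is $\dim VW\ge \dim W/\dim V$. In the unitary setting of subfactors, Jiang, Liu and Wu \cite{JLW1,JLW2} obtained uncertainty inequalities and the analogue of $|VW|\ge |W|$ from positivity.

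\subsection{The setup}
We work over an arbitrary field $k$. An algebra $R$ is \emph{weakly finite} if $AA'=1$ implies $A'A=1$ for square matrices over $R$. Examples are the finite-dimensional, the residually finite-dimensional and the PI algebras, the algebras of finite Goldie dimension, and the group algebras in characteristic zero.

Up to the end of Section \ref{sec:add}, $H=(H,\Delta,\varepsilon,S)$ is a weakly finite Hopf algebra. Nothing is assumed about $S$. A \emph{right coideal} is a subspace $V$ with $\Delta(V)\subset V\ot H$. We write $VW$ for the span of the products $vw$.

\medskip
\noindent{\bf Question.}\ \emph{Do the inequalities for product sets in groups hold for the right coideals of $H$, with finite-dimensional right coideal subalgebras as the only obstruction?}
\medskip

The proofs for groups translate a set by a group element, and $H$ may have no grouplike element other than $1$. We instead solve each extremal problem among \emph{all} subspaces. We then show that its canonical solution is automatically a coideal (Theorem \ref{thm:stable}).

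\subsection{Main results}
Sections \ref{sec:lin} and \ref{sec:stab} prepare the tools. The coideals in the next three statements are finite-dimensional.

\medskip
\noindent{\bf Addition theorem}~(Theorem \ref{thm:kem}).\
\emph{If $V$, $W$ are right coideals containing $1$, then $VW$ contains a right coideal subalgebra $B$ such that}
\[
\dim VW\ge \dim V+\dim W-\dim B .
\]
\emph{If $V$, $W$ are subcoalgebras, $B$ can be chosen to be a Hopf subalgebra.}

\medskip
\noindent{\bf Isoperimetric theorem}~(Theorem \ref{thm:ham}).\
\emph{Given a non-zero right coideal $V$ and a rational number $0\le\lambda\le 1$, there is a finite-dimensional right coideal subalgebra $B$ such that}
\[
\dim VW-\lambda\dim W\ge \dim VB-\lambda \dim B
\]
\emph{whenever the finite-dimensional subspace $W$ contains $1$ or is a non-zero subcoalgebra. If $\dim H<\infty$, then $W$ may be any non-zero right coideal.}
\medskip

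These yield Hopf-algebraic forms of the Cauchy--Davenport inequality and of the three theorems recalled at the outset; see Corollaries \ref{cor:cd} and \ref{cor:iso}.

\medskip
\noindent{\bf Homogeneity}~(Theorem \ref{thm:dens} and Corollary \ref{cor:gk}).\
\emph{The inequality \eqref{eq:unc} holds in every weakly finite Hopf algebra. Every such Hopf algebra is left and right GK-homogeneous.}
\medskip

Brown and Goodearl asked in 2014 whether the minimal prime factors of a Noetherian Hopf algebra over an algebraically closed field are Morita equivalent, and whether they have the same GK dimension. We quote these questions from \cite[Introduction]{ZZ}, where the second is answered affirmatively. In Section \ref{sec:mor} two elementary examples settle the first.

\medskip
\noindent{\bf Minimal prime factors}~(Theorem \ref{thm:mor}).\
\emph{Over every algebraically closed field there is an affine Noetherian Hopf algebra whose minimal prime factors are not all Morita equivalent.}
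\medskip

Our answer to the Question has two limits. We do not know whether weak finiteness can be dropped, and the addition theorem is proved only for coideals containing $1$.

\section{Spaces of linear maps}\label{sec:lin}

\subsection{Optimal subspaces}
Let $X$, $Y$ be finite-dimensional vector spaces, $\cA\subset\op{Hom}(X,Y)$ a subspace, and $r$, $s$ positive integers, called the \emph{weights}. For a subspace $U\subset X$ put
\[
\delta(U)=r\dim U-s\dim \cA U,\qquad c=\max_U\delta(U)\ (\ge 0).
\]
We call $U$ \emph{optimal} if $\delta(U)=c$. Since
\[
\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U'),
\]
sums and intersections of optimal subspaces are optimal. So there are a smallest and a largest optimal subspace.

We need the min--max theorem for the non-commutative rank, due to Fortin and Reutenauer \cite{FR}, in the form given by Ivanyos, Qiao and Subrahmanyam \cite[Theorem 1.5]{IQS}.

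\begin{theorem}\label{thm:rank}
For some $N\ge1$ there is an $sN\times rN$ matrix $A$ with entries in $\cA$ such that the kernel of $A:X^{rN}\to Y^{sN}$ has dimension $Nc$.
\end{theorem}

\begin{proof}
The cited theorem is the case where $k$ is infinite, $r=s=1$ and $\dim X=\dim Y$. To remove the last condition, enlarge $Y$, or add to $X$ a summand on which $\cA$ vanishes.

For general weights, apply this case to the space of $s\times r$ matrices over $\cA$, regarded as maps $X^r\to Y^s$. Let $U'\subset X^r$, and let $U\subset X$ be spanned by the coordinates of its elements. Then $U'\subset U^r$, and the images of $U'$ span $(\cA U)^s$. The maximum is therefore again $c$.

Finally, let $k$ be finite. Over $\bar k$ the smallest optimal subspace is Galois-stable, so $c$ is unchanged by the extension. We obtain $A$ over an extension of some finite degree $e$. Restriction of scalars gives a matrix over $k$, with $Ne$ in place of $N$.
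\end{proof}

\subsection{Weakly finite coefficients}
The following lemma adapts to non-commutative coefficients the way in which a matrix of maximal rank locates an optimal subspace; cf.\ \cite{IQS}.

\begin{lemma}\label{lem:rigid}
Let $R\ne0$ be a weakly finite algebra. Let $P\subset X\ot R$ and $Q\subset Y\ot R$ be free right $R$-submodules of finite ranks $p$ and $q$. Assume that
\begin{itemize}
\item[(i)] $P$ is a direct summand of $X\ot R$,
\item[(ii)] $(f\ot\op{id})P\subset Q$ for all $f\in\cA$, and
\item[(iii)] $rp-sq=c$.
\end{itemize}
Then $U=\{x\in X: x\ot1\in P\}$ is optimal. Moreover, $A(U^{rN})=(\cA U)^{sN}$ for any $A$ as in Theorem \ref{thm:rank}.
\end{lemma}

\begin{proof}
A subscript $R$ denotes $\ot\, R$. Let $K=\op{Ker}A$, and choose a linear retraction $\pi:X^{rN}\to K$. The map
\[
\Phi=(A,\pi):X^{rN}\longrightarrow Y^{sN}\oplus K
\]
is injective, so $\Phi_R$ is a split injection. By (i) and (ii) it restricts to a split injection
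\[
P^{rN}\longrightarrow Q^{sN}\oplus K_R .
\]
By (iii) both sides are free of rank $rNp$. Weak finiteness shows that this map is bijective. Since $\Phi_R$ is injective, we conclude
\begin{equation}\label{eq:pre}
P^{rN}=A_R^{-1}(Q^{sN}),\qquad Q^{sN}\subset(\op{Im}A)_R .
\end{equation}
Put $T=\{y\in Y:y\ot1\in Q\}$. Then \eqref{eq:pre} gives $U^{rN}=A^{-1}(T^{sN})$ and $T^{sN}\subset\op{Im}A$. Counting dimensions,
\[
r\dim U=s\dim T+c .
\]
By (ii) we have $\cA U\subset T$, whence $\delta(U)\ge c$. Thus $U$ is optimal and $\cA U=T$. Both assertions follow.
\end{proof}

Taking $R=k$, $P=U$ and $Q=\cA U$, we see that
\begin{equation}\label{eq:onto}
A(U^{rN})=(\cA U)^{sN}\quad\text{for every optimal } U.
\end{equation}

\section{Stability under coactions}\label{sec:stab}

Comodules are finite-dimensional right $H$-comodules, with the coaction written $x\mapsto x_0\ot x_1$. The use of weak finiteness to prove that a canonical object is stable under a coaction goes back to Skryabin \cite{Sk}.

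\subsection{The Galois map}
For a comodule $X$, the right $H$-module $X\ot H$ has the automorphism
\[
\Theta_X(x\ot h)=x_0\ot x_1h,\qquad \Theta_X^{-1}(x\ot h)=x_0\ot S(x_1)h .
\]
The dual $X^*$ is a comodule by the rule $f_0(x)f_1=f(x_0)S(x_1)$. The evaluation $X^*\ot X\to k$ and the coevaluation $k\to X\ot X^*$ are comodule maps.

\begin{lemma}\label{lem:gal}
Let $X$ be a comodule.
\begin{itemize}
\item[(1)] Let $U\subset X$ be a subspace, and let $P$ be $\Theta_X(U\ot H)$ or $\Theta_X^{-1}(U\ot H)$. If one of $P$ and $U\ot H$ contains the other, then $U$ is a subcomodule.
\item[(2)] If $T\subset X^*$ is a subcomodule, then so is its annihilator $T^\perp\subset X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Both modules are direct summands of $X\ot H$, free of rank $\dim U$. The inclusion therefore splits, and it is an equality by weak finiteness. Hence $\Theta_X(U\ot1)\subset U\ot H$.

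(2) For $x\in T^\perp$ and $f\in T$ we have $f(x_0)S(x_1)=f_0(x)f_1=0$. Thus $\Theta_X^{-1}(T^\perp\ot H)\subset T^\perp\ot H$, and Part 1 applies.
\end{proof}

\subsection{The stability theorem}

\begin{theorem}\label{thm:stable}
Let $\beta:X\ot Z\to Y$ or $\beta:Z\ot X\to Y$ be a comodule map. Let $\cA\subset\op{Hom}(X,Y)$ consist of the maps obtained from $\beta$ by fixing an element of $Z$. For any weights, the smallest and the largest optimal subspaces of $X$ are subcomodules.
\end{theorem}

\begin{proof}
Let $U$ be the smallest optimal subspace. For $\beta:X\ot Z\to Y$, put
\[
P=\Theta_X(U\ot H),\qquad Q=\Theta_Y(\cA U\ot H).
\]
Given $u\in U$ and $z\in Z$, we have
\begin{align*}
\beta(u_0\ot z)\ot u_1&=\beta(u_0\ot z_0)\ot u_1z_1S(z_2)\\
&=\Theta_Y\big(\beta(u\ot z_0)\ot S(z_1)\big)\in Q .
\end{align*}
For $\beta:Z\ot X\to Y$, put instead
\[
P=\Theta_X^{-1}(U\ot H),\qquad Q=\Theta_Y^{-1}(\cA U\ot H).
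\]
Then
\begin{align*}
\beta(z\ot u_0)\ot S(u_1)&=\beta(z_0\ot u_0)\ot S(z_1u_1)z_2\\
&=\Theta_Y^{-1}\big(\beta(z_0\ot u)\ot z_1\big)\in Q .
\end{align*}
In either case $P$ and $Q$ satisfy (i)--(iii) of Lemma \ref{lem:rigid}, with $R=H$. Hence $\{x:x\ot1\in P\}$ is optimal, and so contains $U$. This means $U\ot H\subset P$. By Lemma \ref{lem:gal} (1), $U$ is a subcomodule.

Now take an integer $M>\dim X$, and use the weights $Mr+1$, $Ms$. The function to be maximized becomes $M\delta(U')+\dim U'$. Its only maximizer is the largest optimal subspace for the original weights. That subspace is therefore a subcomodule too.
\end{proof}

\section{Homogeneity}\label{sec:hom}

A non-zero right coideal $V$ contains an element $v$ with $\varepsilon(v)=1$, because $v=\varepsilon(v_1)v_2$ for all $v$. From $1=v_1S(v_2)$ we obtain
\begin{equation}\label{eq:gen}
VH=H .
\end{equation}
A coideal may consist entirely of zero-divisors, as the next proof has to allow. Nevertheless, multiplication by it never lowers the dimension.

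\begin{prop}\label{prop:shrink}
Let $V\ne0$ be a finite-dimensional right coideal. Then $\dim VW\ge\dim W$ for every finite-dimensional subspace $W\subset H$.
\end{prop}

\begin{proof}
Choose a finite-dimensional right coideal $X\supset W$. Apply Theorem \ref{thm:stable} to the multiplication $V\ot X\to VX$, with $r=s=1$. We must show $c=0$.

Suppose $c>0$. The smallest optimal subspace $U$ is then a non-zero right coideal. By \eqref{eq:gen}, $VUH=VH=H$. Theorem \ref{thm:rank} and \eqref{eq:onto} give a matrix $A\in M_N(V)$ which annihilates a non-zero column in $X^N$ and satisfies $A(U^N)=(VU)^N$.

The right $H$-module $A(H^N)$ contains $(VU)^N$, so it equals $H^N$. Thus $A$ has a right inverse over $H$. By weak finiteness it is invertible, which is impossible for a matrix annihilating a non-zero column.
\end{proof}

\begin{theorem}\label{thm:dens}
Let $V$, $W$ be finite-dimensional right coideals. Every subspace $U\subset V$ satisfies
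\[
\dim V\cdot\dim UW\ge\dim U\cdot\dim W .
\]
In particular, $\dim W\le t_a\dim(aW)$ for every $0\ne a\in H$.
\end{theorem}

\begin{proof}
We may assume $V\neq0$. The ratio $\dim U'W/\dim U'$ takes finitely many values on the non-zero subspaces $U'\subset V$. Let $\mu$ be the least one. Choose weights such that $r/s$ is greater than $\mu$ and less than all other values.

Apply Theorem \ref{thm:stable} to the multiplication $V\ot W\to VW$, with $X=V$. The subspaces with $\delta>0$ are exactly the non-zero subspaces of ratio $\mu$. Hence the smallest optimal subspace $U_0$ is a non-zero right coideal of ratio $\mu$. Proposition \ref{prop:shrink} gives
\[
\mu=\frac{\dim U_0W}{\dim U_0}\ge\frac{\dim W}{\dim V},
\]
which is the first assertion. For the second, take $U=ka$, and let $V$ be the right coideal generated by $a$. Its dimension is $t_a$.
\end{proof}

The constant $t_a$ is sharp: take for $W$ the group algebra of a finite group, and for $a$ the sum of the group elements.

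\begin{corollary}\label{cor:gk}
Every non-zero right or left ideal of $H$ has GK dimension $\GK H$ as an $H$-module. If $J$ is an ideal with non-zero left or right annihilator, then $\GK H/J=\GK H$.
\end{corollary}

\begin{proof}
Every finite subset of $H$ lies in a finite-dimensional subcoalgebra $C$ containing $1$. For $a\ne0$ and all $n$, Theorem \ref{thm:dens} gives
\[
t_a^{-1}\dim C^n\le\dim aC^n\le\dim C^n .
\]
Hence $\GK (aH)_H=\GK H$, which proves the claim for right ideals. If $aJ=0$, then $aH$ is an $H/J$-module, so $\GK H/J=\GK H$. The remaining claims follow by passing to the weakly finite Hopf algebra $H^{\mathrm{op,cop}}$.
\end{proof}

\section{Addition theorems}\label{sec:add}

For a finite-dimensional subspace $M\subset H$ and an element $x\in H$, put
\[
M_x=\{m\in M: mx\in M\},\qquad {}_xM=\{m\in M: xm\in M\}.
\]
The map $M\to H/M$, $m\mapsto mx$, has kernel $M_x$ and image $(M+Mx)/M$. Together with the same remark on the other side, this gives
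\begin{equation}\label{eq:null}
\dim M_x+\dim(M+Mx)=2\dim M=\dim{}_xM+\dim(M+xM).
\end{equation}
No invertibility of $x$ is needed.

\subsection{Two coideals containing the unit}

\begin{theorem}\label{thm:kem}
Let $V$, $W$ be finite-dimensional right coideals containing $1$. There exist right coideals $V_0$, $W_0$ such that
\begin{itemize}
\item[(i)] $V_0W_0\subset VW$ and $\dim V_0+\dim W_0\ge\dim V+\dim W$,
\item[(ii)] $B=V_0\cap W_0$ is a right coideal subalgebra, and
\item[(iii)] $V_0B=V_0$ and $BW_0=W_0$.
\end{itemize}
Consequently $B\subset VW$ and
\[
\dim VW\ge\dim V+\dim W-\dim B .
\]
If $V$, $W$ are subcoalgebras, then $V_0$, $W_0$ can be chosen to be subcoalgebras, and $B$ is a Hopf subalgebra.
\end{theorem}

\begin{proof}
Put $D=VW$. Call a pair $(V',W')$ of subspaces \emph{admissible} if $1\in V'\cap W'$ and $V'W'\subset D$. Both members then lie in $D$. Call an admissible pair \emph{best} if $\dim V'+\dim W'$ is maximal. Since $(V,W)$ is admissible, every best pair satisfies (i).

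\medskip
\emph{Step 1.} We find a best pair of coideals. Consider the comodules $X=D/k1$ and $E=DD/D$. Multiplication induces a comodule map $m:X\ot X\to E$. The admissible pairs are the preimages of the pairs $(U,U')$ of subspaces of $X$ with $m(U\ot U')=0$. Define
\[
\beta:E^*\ot X\to X^*,\qquad \beta(\varphi\ot x)(y)=\varphi(m(x\ot y)).
\]
This is a comodule map, being composed of the coevaluation of $X$, the map $m$ and the evaluation of $E$. Let $\cA\subset\op{Hom}(X,X^*)$ be the associated space, and take $r=s=1$.

Given $U$, the largest possible $U'$ is $(\cA U)^\perp$, and
\[
\dim U+\dim(\cA U)^\perp=\dim X+\delta(U).
\]
Thus the best pairs are the preimages of the pairs $(U,(\cA U)^\perp)$ with $U$ optimal.

Suppose that $U$ is the smallest or the largest optimal subspace. By Theorem \ref{thm:stable} it is a subcomodule. So is $\cA U=\beta(E^*\ot U)$, and so is $(\cA U)^\perp$ by Lemma \ref{lem:gal} (2). Hence both extreme best pairs consist of right coideals. Let $(V_0,W_0)$ be the one whose first member is smallest.

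\medskip
\emph{Step 2.} We apply Kemperman's transform \cite{Ke}; for its linear form see \cite{EL}. Let $x\in B=V_0\cap W_0$. The pairs
\[
\big((V_0)_x,\ W_0+xW_0\big),\qquad \big(V_0+V_0x,\ {}_x(W_0)\big)
\]
are admissible. By \eqref{eq:null}, their four dimensions add up to $2(\dim V_0+\dim W_0)$. Both pairs are therefore best.

The choice of $V_0$ forces $(V_0)_x=V_0$. Comparing dimensions then gives $W_0+xW_0=W_0$. This proves (iii). It follows that $BB\subset V_0\cap W_0=B$, which proves (ii). Finally $V_0+W_0\subset D$, so
\[
\dim D\ge\dim V_0+\dim W_0-\dim B .
\]

\emph{Step 3.} Suppose that $V$, $W$, and hence $D$, are subcoalgebras. In $H^{\mathrm{op,cop}}$ the admissible pairs are the reversed ones, and $(W_0,V_0)$ is the best pair with the largest first member. By Step 1, $V_0$ and $W_0$ are also left coideals of $H$. Thus $B$ is a finite-dimensional subbialgebra, and hence a Hopf subalgebra.
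\end{proof}

From now on we use the following result of Skryabin.

\begin{theorem}[{\cite[Theorem 6.1]{Sk}}]\label{thm:free}
Let $B$ be a finite-dimensional right coideal subalgebra of a weakly finite Hopf algebra. Every right coideal $M$ with $MB\subset M$ is a free right $B$-module.
\end{theorem}

\begin{corollary}\label{cor:cd}
Suppose $1<\dim H<\infty$, and let $V$, $W$ be right coideals containing $1$.
\begin{itemize}
\item[(1)] If $p$ is the least prime divisor of $\dim H$, then
\[
\dim VW\ge\min\{p,\ \dim V+\dim W-1\}.
\]
\item[(2)] If $V$, $W$ are subcoalgebras, and $k$, $H$ are the only Hopf subalgebras, then
\[
\dim VW\ge\min\{\dim H,\ \dim V+\dim W-1\}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Take $B\subset VW$ as in Theorem \ref{thm:kem}. If $B=k$, we are done. Otherwise $\dim B\ge p$, since $\dim B$ divides $\dim H$ by Theorem \ref{thm:free}. In Part 2 we even have $B=H$.
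\end{proof}

\subsection{The isoperimetric problem}

\begin{definition}
A finite-dimensional subspace $W\subset H$ is \emph{non-degenerate} if some non-empty square matrix with entries in $W$ is invertible over $H$.
\end{definition}

\begin{example}\label{ex:nd}
The following finite-dimensional subspaces are non-degenerate.
\begin{itemize}
\item[(1)] A subspace containing $1$.
\item[(2)] A non-zero subcoalgebra $W$. The coefficient matrix $(w_{ij})$ of the comodule $W$ has the inverse $(S(w_{ij}))$.
\item[(3)] A non-zero right coideal $W$, if $\dim H<\infty$. By Proposition \ref{prop:shrink} and Theorem \ref{thm:rank}, some $A\in M_N(W)$ acts injectively on $H^N$, and is therefore invertible.
\end{itemize}
\end{example}

The next proof follows Hamidoune's method of atoms \cite{Ha,Ta}. Its linear form appears in \cite{BL}. The new point is Step 2.

\begin{theorem}\label{thm:ham}
Let $V\ne0$ be a finite-dimensional right coideal, and let $0\le\lambda\le1$ be rational. Put
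\[
\phi(W)=\dim VW-\lambda\dim W .
\]
There is a finite-dimensional right coideal subalgebra $B$ such that $\phi(W)\ge\phi(B)$ for every non-degenerate $W$. If $V$ is a subcoalgebra, $B$ can be chosen to be a Hopf subalgebra.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:shrink}, $\phi$ is non-negative. Its values have bounded denominators, so it attains a minimum on the finite-dimensional subspaces containing $1$. Since
\[
\phi(W+W')+\phi(W\cap W')\le\phi(W)+\phi(W'),
\]
there is a smallest minimizer $B$.

\medskip
\emph{Step 1.} We show that $B$ is a subalgebra. Let $x\in B$. The subspaces $B_x$ and $B+Bx$ contain $1$. Moreover,
\[
V(B_x)\subset(VB)_x,\qquad V(B+Bx)=VB+VBx .
\]
Applying \eqref{eq:null} to $B$ and to $VB$, we get $\phi(B_x)+\phi(B+Bx)\le2\phi(B)$. Hence $B_x$ is a minimizer, so $B_x=B$. This says $Bx\subset B$.

\medskip
\emph{Step 2.} We show that $B$ is a right coideal. If $\lambda=0$, then $B=k$. Otherwise write $\lambda=r/s$ with positive integers $r$, $s$, and choose a finite-dimensional subcoalgebra $C\supset B$. Multiplication induces a comodule map
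\[
V\ot(C/k1)\longrightarrow VC/V .
\]
For $k1\subset W\subset C$, the associated function $\delta$ is
\[
\delta(W/k1)=r(\dim W-1)-s(\dim VW-\dim V)=s\dim V-r-s\phi(W).
\]
So $B/k1$ is the smallest optimal subspace, and Theorem \ref{thm:stable} applies.

If $V$ is a subcoalgebra, the same map with its arguments exchanged is a comodule map over $H^{\mathrm{op,cop}}$. Then $B$ is a left coideal as well, and hence a Hopf subalgebra.

\medskip
\emph{Step 3.} Let $w\in M_n(W)$ be invertible over $H$. Regard $H^n$ as a space of rows, and put $M=W^nw^{-1}$. Then $M$ contains the standard basis vectors, and $VM=(VW)^nw^{-1}$.

Let $M_i\subset H$ consist of the $i$-th coordinates of those rows in $M$ whose later coordinates vanish. Define $(VM)_i$ in the same way. Then $1\in M_i$ and $VM_i\subset(VM)_i$. The dimensions of the $M_i$ add up to $\dim M$, and likewise for $VM$. Therefore
\[
n\,\phi(W)=\dim VM-\lambda\dim M\ge\sum_{i=1}^n\phi(M_i)\ge n\,\phi(B).\qedhere
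\]
\end{proof}

\begin{corollary}\label{cor:iso}
Let $V\ne0$ be a finite-dimensional right coideal, and let $W$ be non-degenerate. Put $v=\dim V$ and $w=\dim W$.
\begin{itemize}
\item[(1)] If $k$ is the only finite-dimensional right coideal subalgebra of $H$, then
\[
\dim VW\ge v+w-1 .
\]
If $V$ is a subcoalgebra, it suffices that $k$ be the only finite-dimensional Hopf subalgebra.
\item[(2)] Suppose $1\in V$, and let $d$ be the dimension of the algebra generated by $V$. Then
\[
\dim VW\ge
\begin{cases}
w+\dfrac v2 & \text{if } d=\infty,\\[3mm]
w+\dfrac{v(d-w)}{2d-v}& \text{if } d<\infty .
\end{cases}
\]
\item[(3)] Suppose $w\ge v$ and $\dim VW=Kv$ with $K<2$. Then there is a right coideal subalgebra $B$ of dimension at most $Kv/(2-K)$ such that $VB$ is a free $B$-module of rank at most $K/(2-K)$.
\end{itemize}
\end{corollary}

\begin{proof}
In each part take $B$ from Theorem \ref{thm:ham}, for the value of $\lambda$ given below. Put $b=\dim B$. By Theorem \ref{thm:free}, $VB$ is a free $B$-module of some rank $m\ge1$. Thus
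\[
\phi(B)=(m-\lambda)b,\qquad v\le mb .
\]

(1) Take $\lambda=1$. Then $B=k$ and $\phi(B)=v-1$.

(2) If $m\ge2$, then $\phi(B)\ge(1-\lambda/2)mb\ge(1-\lambda/2)v$. If $m=1$, then $VB=B$, because $1\in V$. In this case $d\le b<\infty$ and $\phi(B)\ge(1-\lambda)d$.

For $d=\infty$, take $\lambda=1$. For $d<\infty$, take $\lambda=(2d-2v)/(2d-v)$. Both lower bounds are then equal to $dv/(2d-v)$, and the assertion follows from $\dim VW\ge\lambda w+\phi(B)$.

(3) Take $\lambda=K/2$. Then
\[
(m-\lambda)b\le\phi(W)\le Kv-\lambda v=\lambda v .
\]
Using $v\le mb$, we get $m\le\lambda/(1-\lambda)$. Using $m\ge1$, we get $b\le\lambda v/(1-\lambda)$. Finally $\lambda/(1-\lambda)=K/(2-K)$.
\end{proof}

\section{Minimal prime factors}\label{sec:mor}

By \cite[Theorem 4.4]{ZZ}, the minimal prime factors of a Noetherian Hopf algebra have the same GK dimension. This cannot be strengthened to Morita equivalence.

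\begin{theorem}\label{thm:mor}
Let $k$ be algebraically closed.
\begin{itemize}
\item[(1)] There is an affine Noetherian Hopf algebra of GK dimension $1$ with two minimal prime factors that are not Morita equivalent.
\item[(2)] There is an affine Noetherian Hopf algebra of GK dimension $2$ with two minimal prime factors whose Goldie quotient rings are not Morita equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Fix an odd prime $\ell\ne\op{char}k$. Both examples are group algebras of finitely generated virtually abelian groups, of ranks $1$ and $2$. So they are affine and Noetherian, of the stated GK dimensions.

(1) Let $G=(C_\ell\times\mathbb Z)\rtimes C_2$, where $C_2$ acts by inversion. Among the primitive idempotents of $kC_\ell$, the group $C_2$ fixes one and exchanges the others in pairs. Hence
\[
kG\simeq kD_\infty\times M_2(k[t^{\pm1}])^{(\ell-1)/2},
\]
where $D_\infty=\mathbb Z\rtimes C_2$.

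The center of $kD_\infty$ is $k[t+t^{-1}]$. Inverting its non-zero elements embeds $kD_\infty$ in $k(t)\rtimes C_2\simeq M_2(k(t+t^{-1}))$, so $kD_\infty$ is prime. The displayed factors are thus the minimal prime factors. Their centers $k[t+t^{-1}]$ and $k[t^{\pm1}]$ are not isomorphic rings: the units together with $0$ form a field in the first, but not in the second. The center is a Morita invariant.

(2) Let $G$ be generated by $x$, $y$ and a central element $z$, subject to $z^\ell=1$ and $xy=zyx$. Then
\[
kG\simeq\prod_{\zeta^\ell=1}k\langle x^{\pm1},y^{\pm1}\rangle/(xy-\zeta yx).
\]
The factors are Noetherian domains, and hence are the minimal prime factors. The quotient division ring is commutative for $\zeta=1$, and non-commutative for $\zeta\ne1$. Since Morita equivalent division rings are isomorphic, this proves Part 2.
\end{proof}

Among affine Hopf algebras, the dimension in Part 1 is the least possible. One of GK dimension $0$ is finite-dimensional, so its prime factors are matrix algebras over $k$.

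\end{document}
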